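\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\un}{\textrm{-}\mathrm{un}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GQ}{GQ}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\h}{H}

\begin{document}

\title[The unstable complex via finite subgroups]
{The Unstable Complex and the Tits Building\\ via Finite Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

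\begin{abstract}
Let $K$ be a global function field of characteristic $p$ with a fixed place
$\infty$, and let $\Gamma\subset\GL_r(K)$ be a principal congruence subgroup.
B\"ockle and Chinthalagiri Venkata proved that the $\Gamma$-unstable part of the
Bruhat-Tits building at $\infty$ admits an equivariant homotopy equivalence to
the Tits building of $\GL_r(K)$. We give a short proof with an explicit map: a
simplex is sent to the subspace fixed by its stabilizer. The proof consists of
two applications of Quillen's fibre lemma. It also covers all arithmetic
subgroups without prime-to-$p$ torsion.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a global function field of characteristic $p$ with field of constants
$\FF_q$. Choose a place $\infty$ of $K$, with valuation ring $R\subset K$ and
uniformizer $\varpi$, and let $A\subset K$ be the ring of elements with no pole
away from $\infty$. A $K$-vector space $W$ of finite dimension $r\ge2$ gives
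rise to two buildings with an action of $\GL(W)$. The \emph{Bruhat-Tits
building} $\cB$ has as vertices the homothety classes of $R$-lattices in $W$.
The \emph{Tits building} $\cT$ is given by the poset of non-zero proper
subspaces of $W$.

Fix a projective $A$-submodule $P\subset W$ of rank $r$ and an ideal
$0\ne I\subsetneq A$, and put
\[
\Gamma_P:=\Aut_A(P),\qquad
\Gamma:=\Gamma_P(I):=\ker\bigl(\Gamma_P\to\Aut_A(P/IP)\bigr).
\]
A simplex $s$ of $\cB$ is \emph{unstable} if its stabilizer $\Gamma_s$ is
non-trivial. These simplices form a subcomplex $\cB^{\Gamma\un}$.

For $r=2$, Serre showed that the components of $\cB^{\Gamma\un}$ are trees
indexed by the lines in $W$ \cite[Ch.~II, \S2.9]{Ser}. Alvarado and Bravo
\cite{AB} treat the analogue for $S$-arithmetic subgroups of $\mathrm{SL}_2$.
In higher rank, Quillen compared $\cT$ with the part of $\cB$ that is unstable
in the sense of Harder-Narasimhan; see Grayson's account \cite{Gra}. By adapting
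that method, B\"ockle and Chinthalagiri Venkata obtained a natural
$\Gamma_P$-equivariant homotopy equivalence $|\cB^{\Gamma\un}|\to|\cT|$
\cite[Thm.~4.8]{BC}. We give a simpler proof of their theorem, in the following
explicit form.

\begin{theorem*}(see Theorem~\ref{T:main})
Sending an unstable simplex $s$ to the space $W^{\Gamma_s}$ of vectors fixed by
its stabilizer defines a natural $\Gamma_P$-equivariant homotopy equivalence
$|\cB^{\Gamma\un}|\to|\cT|$.
\end{theorem*}

The proof in \cite{BC} covers $\cB^{\Gamma\un}$ by subcomplexes indexed by
$\cT$. Its main step \cite[Thm.~4.6]{BC} contracts the subcomplex belonging to
$U$ by comparing it with the building of $W/U$, using sections of vector bundles
and a sequence of adjacent maps. The outcome is a zigzag, one arrow of which is
then inverted by equivariant homotopy theory.

We need none of these steps. Instead we factor the map through the poset $\cF$
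of non-trivial finite subgroups of $\Gamma$:
\[
s\longmapsto\Gamma_s,\qquad H\longmapsto W^H.
\]
The fibres of the first map, in Quillen's sense, are fixed subcomplexes of
finite groups, and these are contractible. The fibre of the second over $U$
consists of the groups $H$ that fix $U$ pointwise. It is contracted by
\begin{equation}\label{E:cone}
H\ \subset\ \langle H,u\rangle\ \supset\ \langle u\rangle,
\end{equation}
where $u\ne1$ is one element of $\Gamma$ acting trivially on $U$ and on $W/U$.
Equivariance can be read off from the formula.

Both halves have classical models. The comparison of the singular set of an
action with the poset of non-trivial finite subgroups is due to Brown; see
\cite[Ch.~IX, \S11]{Bro}. For finite groups of Lie type, Quillen compared the
poset of non-trivial $p$-subgroups with the Tits building \cite[Thm.~3.1]{Qui}.
The contraction \eqref{E:cone} is a variant of his contraction by a normal
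$p$-subgroup \cite[Prop.~2.4]{Qui}; here the relevant normal subgroup is
infinite, so we adjoin only one of its elements. For $r=2$ our map is Serre's
labelling of the components. Our contribution is the observation that these
ideas together prove the theorem.

\subsection{Outline of the paper}
In \S2 we state the two lemmas on posets that we quote. In \S3 we prove the
standard facts that we need about $\Gamma$ and $\cB$, including the
contractibility of $\cB$. The theorem is proved in \S4, without using any result
of \cite{BC} or \cite{Gra}. In \S5, which is a supplement, we extend it to all
arithmetic groups without prime-to-$p$ torsion and let the group vary.

\section{Preliminaries on posets}

The realization $|X|$ of a poset $X$ is that of the simplicial complex of its
finite non-empty chains. It does not change when the order is reversed, so a map
$f$ that preserves or reverses order induces a continuous map $|f|$. By
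barycentric subdivision, we identify the realization of a simplicial complex
with that of its poset of simplices. This identification commutes with
simplicial automorphisms. As in \cite[Def.~2.5]{BC}, an \emph{equivariant
homotopy equivalence} is an equivariant map that is a homotopy equivalence.

In the following lemmas, $X$ and $Y$ are arbitrary posets, possibly infinite.

\begin{lem}(\cite[\S1.3]{Qui})\label{L:homotopy}
If $f,g:X\to Y$ preserve order and $f(x)\le g(x)$ for all $x\in X$, then $|f|$
and $|g|$ are homotopic.
\end{lem}

\begin{lem}(Fibre lemma, \cite[Prop.~1.6]{Qui})\label{L:fibre}
Let $f:X\to Y$ preserve or reverse order. If the poset
$\{x\in X\mid f(x)\ge y\}$ is contractible for every $y\in Y$, then $|f|$ is a
homotopy equivalence.
\end{lem}

The order-reversing case is the order-preserving one for the opposite of $X$.

\section{The Bruhat-Tits building}

A \emph{lattice} is a finitely generated $R$-submodule $L\subset W$ that spans
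$W$. The vertices of $\cB$ are the classes $[L]=\{\varpi^nL\mid n\in\ZZ\}$. A
finite non-empty set of vertices is a simplex if the lattices belonging to them
are totally ordered by inclusion. Equivalently, the vertices have
representatives with $L_0\supset\dots\supset L_d\supset\varpi L_0$. Throughout,
the symbols $\subset$ and $\supset$ allow equality.

\subsection{Subgroups of $\Gamma$}
For $U\in\cT$ put
\[
N_U:=\{1+\nu\mid \nu\in\End_K(W),\ \nu(W)\subset U\subset\ker\nu\}.
\]
The product of two such $\nu$ is zero. Hence $N_U$ is an abelian group of
exponent $p$. It fixes $U$ pointwise, and it is normalized by every
$g\in\GL(W)$ with $gU=U$.

\begin{lem}\label{L:group}
The group $\Gamma$ has the following properties.
\begin{itemize}
\item[(i)] For each simplex $s$, the group $\Gamma_s$ is finite, and $gL=L$ for
all $g\in\Gamma_s$ and $[L]\in s$.
\item[(ii)] Each finite subgroup $H\subset\Gamma$ satisfies $W^H\neq0$.
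\item[(iii)] For each $U\in\cT$, the group $\Gamma\cap N_U$ is infinite.
\end{itemize}
\end{lem}

\begin{proof}
(i) Since $[L]$ and $[gL]$ lie in $s$, one of $L$ and $gL$ contains the other.
As $\det g\in A^\times=\FF_q^\times\subset R^\times$, they are equal. Now write
endomorphisms as matrices in an $R$-basis of $L$. The $A$-module $\End_A(P)$ is
finitely generated, so all its matrix entries lie in $a^{-1}A$ for some
$0\ne a\in A$. The elements of $\Gamma_s$ thus have entries in $a^{-1}A\cap R$.
This set is finite, because $A\cap R=\FF_q$ and $a^{-1}A/A$ are finite.

(ii) The groups $\Gamma_P(I^m)$ decrease and have trivial intersection, so they
meet $H$ trivially for large $m$. For $h\in H$, the identity
$h^{p^n}-1=(h-1)^{p^n}$ gives $h^{p^n}\in\Gamma_P(I^{p^n})$. Hence $H$ is a
$p$-group. It acts on the $\FF_p$-span of the orbit of a non-zero vector, a
finite set whose cardinality is divisible by $p$. The number of fixed points in
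this set is then divisible by $p$, so $0$ is not the only one.

(iii) Since $0\ne U\ne W$, there is $\nu\ne0$ with $1+\nu\in N_U$. After
multiplying $\nu$ by a suitable non-zero element of $A$, we have
$\nu(P)\subset IP$. Then for every $a\in A$ the element $1+a\nu$, with inverse
$1-a\nu$, lies in $\Gamma\cap N_U$.
\end{proof}

\subsection{Fixed subcomplexes}
For a finite group $H\subset\GL(W)$, let $\cB^H$ be the full subcomplex of $\cB$
on the classes of $H$-stable lattices. The next lemma is a well-known
consequence of the Bruhat-Tits fixed point theorem and the convexity of fixed
sets. To be self-contained, we prove it by a standard type of collapsing
argument.

\begin{lem}\label{L:fixed}
The complex $\cB^H$ is contractible.
\end{lem}

\begin{proof}
Summing the $H$-translates of any lattice gives an $H$-stable lattice $M$.
Represent each vertex by its unique lattice $L$ with $L\subset M$ and
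$L\not\subset\varpi M$, and call the length of $M/L$ its \emph{height}. The
representatives of the vertices of a simplex $s$ can be numbered so that
\[
L_0\supsetneq\dots\supsetneq L_d\supset\varpi L_0;
\]
the last inclusion holds since $L_d$ and $\varpi L_0$ are comparable and
$L_d\not\subset\varpi M$. Let $Y_k\subset\cB^H$ be the full subcomplex on the
vertices of height at most $k$. Then $Y_0$ is the point $[M]$.

Let $k\geq1$. For a vertex $L$ of $Y_k$ of height $k$, put
$\rho(L):=M\cap\varpi^{-1}L$. This lattice is $H$-stable, and
$L\subsetneq\rho(L)\subset M$ because $\varpi$ is not injective on $M/L$. So it
represents a vertex of $Y_{k-1}$. On the vertices of $Y_{k-1}$ let $\rho$ be the
identity. In a simplex $s$ of $Y_k$, numbered as above, only $L_d$ can have
height $k$, and in that case
\[
\rho(L_d)\supset L_0\supset\dots\supset L_d\supset\varpi\rho(L_d).
\]
Hence $s\cup\rho(s)$ is always a simplex of $Y_k$. So $\rho$ is simplicial, and
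the straight-line homotopy from the identity to $|\rho|$ is a deformation
retraction of $|Y_k|$ onto $|Y_{k-1}|$.

Thus every $|Y_k|$ is contractible. Each compact subset of $|\cB^H|$ lies in
some $|Y_k|$, and the lemma follows from Whitehead's theorem.
\end{proof}

\section{The equivalence between the unstable complex and the Tits building}

Let $\cS$ be the poset of unstable simplices and $\cF$ the poset of non-trivial
finite subgroups of $\Gamma$. Both are ordered by inclusion, as is $\cT$. By
Lemma~\ref{L:group}(i), $s\subset s'$ implies $\Gamma_s\supset\Gamma_{s'}$. In
particular $\cB^{\Gamma\un}$ is a subcomplex of $\cB$, and
$|\cB^{\Gamma\un}|=|\cS|$.

\subsection{Contractible posets of finite subgroups}

\begin{prop}\label{P:cone}
For every $U\in\cT$, the poset $\cF_U:=\{H\in\cF\mid W^H\supset U\}$ is
contractible.
\end{prop}

\begin{proof}
By Lemma~\ref{L:group}(iii) we may fix $1\ne u\in\Gamma\cap N_U$. Then
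$\langle u\rangle\in\cF_U$. Let $H\in\cF_U$. The finitely many conjugates
$huh^{-1}$, $h\in H$, lie in $N_U$, which is abelian of exponent $p$. They
therefore generate a finite group $E$. As $H$ normalizes $E$, the group
$\langle H,u\rangle=EH$ is finite. It is contained in $\Gamma$ and fixes $U$
pointwise, so it belongs to $\cF_U$.

Thus $H\mapsto\langle H,u\rangle$ is an order-preserving map $\cF_U\to\cF_U$.
Since $H\subset\langle H,u\rangle\supset\langle u\rangle$,
Lemma~\ref{L:homotopy} shows that it is homotopic both to the identity and to a
constant map.
\end{proof}

\subsection{The $\Gamma_P$-equivariant map}

\begin{thm}(cf.\ \cite[Thm.~4.8]{BC})\label{T:main}
The formula $\Phi_\Gamma(s):=W^{\Gamma_s}$ defines an order-preserving map
$\cS\to\cT$, and
\[
|\Phi_\Gamma|:|\cB^{\Gamma\un}|\longrightarrow|\cT|
\]
is a homotopy equivalence. It is natural:
$\Phi_{g\Gamma g^{-1}}(gs)=g\Phi_\Gamma(s)$ for all $g\in\GL(W)$. In particular
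it is equivariant for the normalizer of $\Gamma$ in $\GL(W)$, which contains
$\Gamma_P$.
\end{thm}

\begin{proof}
Consider the order-reversing maps
\[
\alpha:\cS\to\cF,\quad s\mapsto\Gamma_s,
\qquad\qquad
\beta:\cF\to\cT,\quad H\mapsto W^H.
\]
They are well defined by Lemma~\ref{L:group}(i) and (ii), and because
$W^H\ne W$ for $H\neq1$. Their composite is $\Phi_\Gamma$.

For $H\in\cF$, Lemma~\ref{L:group}(i) shows that
$\{s\in\cS\mid\alpha(s)\supset H\}$ is the poset of all simplices of $\cB^H$.
It is contractible by Lemma~\ref{L:fixed}. For $U\in\cT$, the poset
$\{H\in\cF\mid\beta(H)\supset U\}=\cF_U$ is contractible by
Proposition~\ref{P:cone}. By Lemma~\ref{L:fibre}, both $|\alpha|$ and $|\beta|$
are homotopy equivalences, and hence so is $|\Phi_\Gamma|$.

Finally, the stabilizer of $gs$ in $g\Gamma g^{-1}$ is $g\Gamma_sg^{-1}$, whose
space of fixed vectors is $gW^{\Gamma_s}$.
\end{proof}

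\begin{rem}\label{R:compare}
(i) Up to $\Gamma_P$-equivariant homotopy, $|\Phi_\Gamma|$ is the map of
\cite{BC}. Indeed, let $Z\subset\cS\times\cT$ be the poset of pairs $(s,U)$ such
that some non-trivial element of $\Gamma_s$ fixes $U$ pointwise, and let
$p_1,p_2$ be the realizations of its projections. The map of \cite{BC} is
$p_2p_1'$, where $p_1'$ is a $\Gamma_P$-homotopy inverse of $p_1$. The
equivariant map $j$ induced by $s\mapsto(s,\Phi_\Gamma(s))$ is a section of
$p_1$, so
\[
p_2p_1'=p_2p_1'p_1j\simeq p_2j=|\Phi_\Gamma|.
\]

(ii) A homotopy inverse of $|\Phi_\Gamma|$ is never equivariant. This is shown
for $r=2$ in \cite[Rem.~4.9(ii)]{BC} and expected there for all $r$. The same
comparison of stabilizers settles the general case. The infinite group
$\Gamma\cap N_U$ fixes the vertex $U$ of $|\cT|$, whereas every point of $|\cB|$
has finite stabilizer in $\Gamma$ by Lemma~\ref{L:group}(i). So there is no
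$\Gamma$-equivariant map $|\cT|\to|\cB|$.
\end{rem}

\section{Varying the arithmetic group}

\begin{defi}
A subgroup of $\GL(W)$ is \textbf{admissible} if it is commensurable with
$\Gamma_P$ and each of its elements of finite order has $p$-power order.
\end{defi}

The groups $\Gamma_P(I)$ are admissible by the proof of
Lemma~\ref{L:group}(ii). For any admissible $\Delta$, define $\cB^{\Delta\un}$
and $\Phi_\Delta$ as for $\Gamma$.

\begin{thm}\label{T:general}
If $\Delta$ is admissible, then $|\Phi_\Delta|:|\cB^{\Delta\un}|\to|\cT|$ is a
homotopy equivalence, equivariant for the normalizer of $\Delta$ in $\GL(W)$.
\end{thm}

\begin{proof}
The arguments of \S4 use only the three properties in Lemma~\ref{L:group}, so we
check these for $\Delta$. Note that $\Delta\cap\Gamma$ has finite index in both
$\Delta$ and $\Gamma$. Hence each $\Delta_s$ is finite. Likewise $\det(\Delta)$
is a finite group, so it lies in $R^\times$, and (i) follows as before. Finite
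subgroups of $\Delta$ are $p$-groups by hypothesis, so the count of fixed points
gives (ii). Lastly, $\Delta\cap\Gamma\cap N_U$ has finite index in the infinite
group $\Gamma\cap N_U$, which gives (iii).
\end{proof}

The building $\cB$ is contractible by Lemma~\ref{L:fixed} with $H=1$. So the
boundary map and $\Phi_\Delta$ yield an isomorphism in integral homology
\[
\GQ_\Delta:\ \h_{r-1}(\cB,\cB^{\Delta\un})
\xrightarrow{\ \sim\ }\tilde{\h}_{r-2}(\cB^{\Delta\un})
\xrightarrow{\ \sim\ }\tilde{\h}_{r-2}(\cT)=:\St(W)
\]
onto the Steinberg module, equivariant for the normalizer of $\Delta$. By
Remark~\ref{R:compare}(i), for $\Delta=\Gamma_P(I)$ this is the map $\GQ_I$ of
\cite{BC}. The following statement therefore contains \cite[Thm.~5.8]{BC}.

\begin{thm}
Let $\Delta'\subset\Delta$ be admissible. Then the inclusion
$\iota:\cB^{\Delta'\un}\hookrightarrow\cB^{\Delta\un}$ is a homotopy
equivalence, and the induced map $\iota_*$ on relative homology satisfies
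$\GQ_\Delta\circ\,\iota_*=\GQ_{\Delta'}$.
\end{thm}

\begin{proof}
For a $\Delta'$-unstable simplex $s$ we have $\Delta'_s\subset\Delta_s$, and
thus $\Phi_\Delta(s)\subset\Phi_{\Delta'}(s)$. By Lemma~\ref{L:homotopy},
$|\Phi_\Delta|\circ|\iota|$ is homotopic to $|\Phi_{\Delta'}|$. The first claim
now follows from Theorem~\ref{T:general}, and the second from the naturality of
the boundary map.
\end{proof}

\end{document}
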